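\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}\newcommand{\cA}{\mathcal A}
\newcommand{\bH}{\overline{\mathcal H}}
\newcommand{\KS}{\mathrm{KS}}\newcommand{\bKS}{\overline{\mathrm{KS}}}
\newcommand{\II}{\mathrm{II}}\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\End}{\operatorname{End}}
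\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\da}{\mathsf a}\newcommand{\db}{\mathsf b}\newcommand{\dc}{\mathsf c}
\newcommand{\dd}{\mathsf d}\newcommand{\de}{\mathsf e}\newcommand{\dg}{\mathsf g}
\newcommand{\dr}{\mathsf r}\newcommand{\ds}{\mathsf s}\newcommand{\dt}{\mathsf t}

\begin{document}

\title{On the bad reduction of Picard modular surfaces of level $p^h$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime, inert in an imaginary quadratic field. For every $h$ we determine the horizontal components of the special fiber of the Picard modular surface of level $\Gamma_0(p^h)$: their multiplicities, their normalizations, and the singularities of the latter. The case $h=1$ is due to de Shalit and Goren. The components are governed by an infinite tower of smooth surfaces, obtained by alternately blowing up points and dividing by a foliation. We show, in every signature, that the foliation of de Shalit and Goren is the first stage of a foliation of infinite height, whose algebraic leaves are Shimura varieties. In signature $(n,1)$ with $n\ge5$ the smoothness of the tower fails at level $p^3$.
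\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix an imaginary quadratic field $E$ and an odd prime $p$ inert in it, and let $S$ be the associated Picard modular surface in characteristic $p$. Our subject is the special fiber $S_0(p^h)$ of the Picard surface of level $\Gamma_0(p^h)$, for arbitrary $h$. We determine its \emph{horizontal} components, those which dominate a component of $S$.

For $h=1$ the geometry was worked out by de Shalit and Goren \cite[Theorems 4.1, 4.4, 4.5, 4.11 and \S4.3.2]{dSG1}. Besides certain vertical components, $S_0(p)$ has two horizontal ones, both smooth. The multiplicative component is the blow-up $S^\#$ of $S$ at the superspecial points. The \'etale component is the quotient of $S^\#$ by a foliation $TS^+$. In \cite{dSG2} they extended these two statements to every signature $(n,m)$, still at level $p$. For modular curves, the passage from $p$ to $p^h$ is due to Katz and Mazur \cite[Chapter 13]{KM}. We know of no earlier analogue for Picard surfaces. When $h>1$ the level is not parahoric, and the local models on which \cite{dSG1,dSG2} rely are not available.

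The problem is tied to two questions about $TS^+$. The first, left open in the introduction of \cite{dSG2}, is whether $TS^+$ lifts naturally to a foliation of height $h>1$ in the sense of Ekedahl \cite{Ek}; see \cite{Gb} for the general lifting problem. The second, raised in \cite[\S2.2.1]{dSG1}, is whether its integral curves in the $\mu$-ordinary locus are all Shimura curves. Taken literally this is false, as is the corresponding conjecture of \cite{dSG2}; see \cite[\S2.3]{GdS}. However, \cite{dSG1} already suggests that a correct formulation should involve divided powers. We answer both questions.

\subsection*{A summary of the results}

Theorems \ref{tower} and \ref{components} and Proposition \ref{Yij} contain the following.

\begin{main}
(i) There are smooth surfaces $Y_0=S,Y_1,Y_2,\dots$ and finite sets $Q_h\subset Y_h$, such that $Y_{h+1}$ is the quotient of the blow-up of $Y_h$ at $Q_h$ by a non-singular foliation of rank one. The set $Q_0$ is the superspecial locus, and $|Q_h|=(p-1)p^{2h-1}|Q_0|$ for $h\ge1$.

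(ii) The normalization of the \'etale component of $S_0(p^h)$ is $Y_h$. In particular, it is smooth for every $h$. The component itself is normal if and only if $h\le2$.

(iii) Over each component of $S$, the horizontal components of $S_0(p^h)$ are indexed by the triples of non-negative integers $(a,b,c)$ with $a+b+c=h$ and $b\le a$. Their multiplicities are given by a closed formula. Their normalizations are the normalizations $Y_{i,j}$ of $Y_j$ in the function field of $Y_i$, for explicit $i\le j$.

(iv) The singularities of $Y_{i,j}$ are one double point $\zeta w=t^{p^{r-i}}$ for each $i<r<j$ and each point of $Q_r$. The multiplicative component is $Y_{0,h}$, so it is singular for $h\ge2$.
\end{main}

Chapter 1 defines the integral model and studies an isogeny which divides Frobenius. The polarization plays no role in this construction, and this is what allows us to iterate it. Building isogenies out of sub-bundles of de Rham cohomology is a familiar device; compare \cite{TX}.

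Chapter 2 treats the $\mu$-ordinary locus in any signature $(n,m)$. We lift $TS^+$ to every height. We prove that the subvarieties which are integral to every height are exactly the reductions of certain Shimura subvarieties of type $U(m,m)$, and that no finite height suffices (Theorem \ref{leaves}). The formal leaves come from Moonen's Serre--Tate theory \cite{Mo}. The idea of algebraizing such formal subschemes by de Jong's theorem \cite{dJ} goes back to Chai's work on Tate-linear subvarieties \cite{Ch}; see \cite{Gm} for recent work on these.

Chapter 3 is the heart of the paper. It continues the tower across the supersingular locus. In place of local models we use an exact recursion for seven divisors, defined by Frobenius, Verschiebung and the Kodaira--Spencer map. Chapter 4 deduces the structure of $S_0(p^h)$.

One might hope that the smoothness in (ii) holds in all signatures, as it does for $h=1$. Chapter 5 disproves this for $(n,1)$, $n\ge5$, and $h=3$. We do not decide the remaining signatures. Nor do we determine the vertical components of $S_0(p^h)$ for $h\ge2$.

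\medskip
\textbf{Notation}
\begin{itemize}
\item $\cO_p=\cO_E\otimes\Z_p$, $\kappa=\cO_E/p$, $k=\overline\kappa$ and $W=W(k)$. The two maps $\cO_E\to W$ are $\Sigma$ and $\overline\Sigma$.
\item $\Phi$ is the absolute Frobenius, and a superscript $(p)$ denotes pull-back by it. The isogeny $\Fr\colon A\to A^{(p)}$ and Verschiebung induce maps $F$ and $V$ on de Rham cohomology. Dieudonn\'e modules are contravariant.
\item $\mathfrak G$ is the $p$-divisible group of a supersingular elliptic curve, with $\cO_E$ acting on its Lie algebra through $\Sigma$.
\item Varieties may be disconnected. Statements about function fields are to be read one component at a time.
\end{itemize}

\section{The integral models and a partial Frobenius}

\subsection{Shimura varieties}\label{shimura}

Fix $0<m<n$, and $N\ge3$ prime to $p$. Let $\mathscr S$ be the moduli scheme over $W$ of principally polarized abelian schemes of dimension $n+m$, with an $\cO_E$-action of signature $(n,m)$ and a full level-$N$ structure \cite[\S2.1]{dSG2}. It is smooth of relative dimension $nm$. Its special fiber $S$, and the universal abelian scheme $\cA$ over $S$, are defined over $\kappa$.

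An abelian variety with $\cO_E$-action is \emph{$\mu$-ordinary} if its $p$-divisible group is geometrically
\[
X^{\rm mult}\times\mathfrak G^{n-m}\times X^{et},\qquad X^{\rm mult}=(\cO_E\otimes\mu_{p^\infty})^m,\quad X^{et}=(\cO_E\otimes\Q_p/\Z_p)^m .
\]
The $\mu$-ordinary locus $S_\mu\subset S$ is open and dense.

In signature $(2,1)$ we use the following facts (\cite{Vo}, \cite[Theorem 2.1 and \S2.2]{dSG1}). The complement $S_{ss}$ of $S_\mu$, with its reduced structure, is the divisor of the Hasse invariant. It is smooth outside the finite set $S_{ssp}$ of superspecial points. At each of these it has $p+1$ smooth branches with distinct tangents. The normalization of each of its components is the Fermat curve of degree $p+1$, and has $p^3+1$ points above $S_{ssp}$. Finally, $S_{ssp}$ is the set where $V$ vanishes on the $\Sigma$-part of $\omega_{\cA}$.

\subsection{The model of level $p^h$}

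Let $\mathscr H_h\to\mathscr S$ be the projective scheme which classifies chains
\[
0=H_0\subset H_1\subset\dots\subset H_h\subset\cA[p^h]
\]
of finite locally free $\cO_E$-subgroups, with $H_r$ of rank $p^{2mr}$. In its generic fiber, consider the locus where $H_h$ is isotropic and free over $\cO_E/p^h$, and $H_r=H_h[p^r]$. This is the Shimura variety of level $\Gamma_0(p^h)$. We let $\mathscr S_0(p^h)$ be its schematic closure in $\mathscr H_h$, and $\pi\colon S_0(p^h)\to S$ the special fiber. For $h=1$ this is the model of \cite{dSG1}, since that model is flat (loc.\ cit., Proposition 1.5).

\subsection{Foliations and inseparable maps}\label{fol}

Let $Z$ be a smooth $k$-variety. A \emph{foliation} is a saturated subsheaf $\cF\subset TZ$ closed under brackets and $p$th powers. The functions killed by $\cF$ define a normal variety $Z'=Z/\cF$, and $\Phi_Z$ factors as
\[
Z\xrightarrow{\ \rho\ }Z'\xrightarrow{\ \phi\ }Z .
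\]
The variety $Z'$ is smooth if and only if $\cF$ is a sub-bundle (\cite{Ek}, \cite[\S2.2]{GdS}). In that case $\rho$ is $(u,v)\mapsto(u,v^p)$ in suitable local parameters, with $\cF$ spanned by the $\partial/\partial v_i$. The $\partial/\partial u_i$ span a canonical sub-bundle $\cG\subset TZ'$, and
\begin{equation}\label{seq}
0\to\cG\to TZ'\xrightarrow{d\phi}\phi^*\cF\to0,\qquad d\rho\colon TZ/\cF\simeq\rho^*\cG .
\end{equation}

Suppose that $Z$ is a surface, $\cF$ is a line sub-bundle, and $D\subset Z$ is a smooth curve. If $D$ is \emph{integral} (tangent to $\cF$), we may take $u$ to be its equation. Then $\rho(D)$ is smooth and transversal to $\cG$, and $\rho^*\rho(D)=D$. If $D$ is everywhere \emph{transversal} to $\cF$, we may take $v$ to be its equation. Then $\rho(D)$ is smooth and integral for $\cG$, and $\rho^*\rho(D)=pD$. The images of an integral curve and a transversal curve cross normally.

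\subsection{A partial Frobenius}

\subsubsection{The isogeny}

Let $A$ be an abelian scheme over a reduced $k$-scheme $Z$, with an $\cO_E$-action of signature $(n,m)$. No polarization is given. Decompose
\[
H^1_{dR}(A/Z)=\cH\oplus\bH,\qquad\omega_A=\cP\oplus\cL,\qquad\ker V=\operatorname{im}F=\cC\oplus\cU
\]
into $\Sigma$- and $\overline\Sigma$-parts. The bundles $\cP,\cC$ have rank $n$, and $\cL,\cU$ have rank $m$. Put $\cM=\cH/\cP$ and $\cN=\bH/\cL$. Then
\[
F\colon\cN^{(p)}\simeq\cC,\qquad V\colon\cH/\cC\simeq\cL^{(p)},\qquad V\colon\bH/\cU\simeq\cP^{(p)} .
\]

Suppose given a sub-bundle $\cP_0$ of rank $n-m$, contained in both $\cP$ and $\cC$. Put $\cK=V^{-1}(\cP_0^{(p)})\subset\bH$. Since $V$ kills $\cP_0$, there is a finite flat subgroup $G\subset A[\Fr]$ with $\omega_G=\omega_A/\cP_0$. Let $A'=A/G$, so that $\Fr$ factors as $A\to A'\xrightarrow{g}A^{(p)}$. Objects attached to $A'$ carry a prime. If $A$ is $\mu$-ordinary, then necessarily $\cP_0=\cP\cap\cC$ and $G=A[p]^{\rm mult}$.

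\begin{lem}\label{isog}
The signature of $A'$ is $(n,m)$. Moreover:

(i) $g^*$ identifies $\bH^{(p)}$ with $\cH'$, and then $\cP'=F^{-1}(\cP_0)\supset\cL^{(p)}$ and $\cC'=\cK^{(p)}\supset\cU^{(p)}$.

(ii) $g^*$ identifies $(\cH/\cP_0)^{(p)}$ with a sub-bundle $\cW'$ of $\bH'$, and then $\cL'=(\cP/\cP_0)^{(p)}$ and $\cU'=(\cC/\cP_0)^{(p)}$.
\end{lem}

\begin{proof}
As $Z$ is reduced, we may work at a geometric point. Let $M=M_0\oplus M_1$ be the Dieudonn\'e module, with $M_0$ the $\Sigma$-part. The bundles $\cP,\cL,\cC,\cU$ are the reductions of $VM_1,VM_0,FM_1,FM_0$. Let $P_0\subset M_0$ be the pre-image of $\cP_0$. We have $FM\subset M'\subset M$, and the image $VM'/pM$ of $\omega_{A'}$ in $\omega_A$ is $\cP_0$. Hence
\begin{equation}\label{lattices}
M'_0=FM_1,\qquad M'_1=V^{-1}P_0 .
\end{equation}
The map $g^*$ is induced by $F\colon M\to M'$. Part (i) follows from $VM_1'=P_0$ and $FM_1'=F(V^{-1}P_0)$. Part (ii) follows from $pM_1'=FP_0$, $VM_0'=F(VM_1)$ and $FM_0'=F(FM_1)$. Counting ranks gives the signature.
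\end{proof}

\subsubsection{Descent}

Let $Z$ now be smooth. The Gauss--Manin connection preserves $\cC$. It therefore induces three maps
\[
\KS\colon TZ\to\Hom(\cP,\cM),\qquad\bKS\colon TZ\to\Hom(\cL,\cN),
\]
\[
\II\colon TZ\to\Hom(\cP_0,\cC/\cP_0).
\]
The restriction of $\KS(\xi)$ to $\cP_0$ is $\II(\xi)$ followed by $\cC/\cP_0\to\cM$. We put $\cF=\ker\II$.

\begin{lem}\label{descent}
The sheaf $\cF$ is a foliation. The isogeny $g$ descends to an isogeny $g\colon A'\to\phi^*A$ of abelian schemes over $Z'=Z/\cF$.
\end{lem}

\begin{proof}
The isomorphism $\cN^{(p)}\simeq\cC$ is horizontal, and a local basis of $\cN$ gives a horizontal basis of $\cN^{(p)}$. In this basis $\cP_0$ is a morphism from $Z$ to a Grassmannian, with differential $\II$. Thus $\cF$ is a foliation, and the morphism factors through $Z'$. In other words, $\cP_0$ descends to a sub-bundle $\cB\subset\phi^*\cN\subset\operatorname{Lie}(\phi^*A^t)$.

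Verschiebung kills $\ker g=A[\Fr]/G$, so its Cartier dual $\ker g^t$ has height one. The Lie algebra of $\ker g^t$ is the kernel of $g^*$ on $H^1(A^{(p)},\cO)$, which is $\rho^*\cB$ by Lemma \ref{isog}. Hence $\cB$ is a $p$-Lie subalgebra. Divide $\phi^*A^t$ by the corresponding subgroup and dualize.
\end{proof}

Lemma \ref{isog} then holds on $Z'$, with $\phi^*$ in place of $(p)$. In particular $\cP'/\phi^*\cL=\cB$ and $\cM'=\phi^*\cN/\cB$, and these pull back to $\cP_0$ and $\cC/\cP_0$.

\begin{lem}\label{KS}
Assume that $\cF$ is a sub-bundle, and let $\xi$ be a local section of $TZ'$.

(i) The restriction of $\KS'(\xi)$ to $\phi^*\cL$ is $\bKS(d\phi\,\xi)$, followed by $\phi^*\cN\to\cM'$.

(ii) The resulting map $\cG\to\Hom(\cP'/\phi^*\cL,\cM')$ pulls back under $\rho$ to the map induced by $\II$ on $TZ/\cF$.

(iii) $\bKS{}'(\xi)$ is the map $\KS(d\phi\,\xi)$ from $\cL'=\phi^*(\cP/\cP_0)$ to $\phi^*\cM=\cW'/\cL'\subset\cN'$.
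\end{lem}

\begin{proof}
The map $g^*$ is horizontal for the pulled-back connection on $\phi^*H^1_{dR}(A)$. This gives (i) and (iii). For $\xi\in\cG$ the operator $\nabla_\xi$ kills $\phi^*$ of every section of $\bH$. So $\KS'(\xi)$ is the derivative along $\xi$ of the morphism to the Grassmannian defined by $\cB$, which gives (ii).
\end{proof}

\section{The $\mu$-ordinary stratum}

In this chapter the signature is arbitrary.

\subsection{Foliations of every height}

For $x\in S_\mu(k)$ write $\cA_x[p^\infty]=\mathfrak G^{n-m}\times X^o$, with $X^o$ ordinary. Let $\mathfrak S_x\subset\operatorname{Spf}\widehat\cO_{S,x}$ be the closed formal subscheme to which this decomposition lifts. In signature $(n-m,0)$ the Hodge filtration is determined by the $\cO_E$-action. By Grothendieck--Messing theory, a group of this signature therefore deforms uniquely, together with its polarization and its $\cO_E$-linear endomorphisms. So $\mathfrak S_x$ is the deformation space of the polarized group $X^o$, and is smooth of dimension $m^2$. Let $\mathfrak S_x[h]$ be the subscheme cut out by the $p^h$th powers of the elements of its maximal ideal.

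\begin{thm}\label{ord}
There are smooth varieties $U_0=S_\mu$ and $U_{h+1}=U_h/\cF_h$, where $\cF_h$ is a foliation of rank $m^2$ and $\cF_0=TS^+$, with the following properties.

(i) $\cA/\cA[p^h]^{\rm mult}$ descends to an abelian scheme $A_h$ over $U_h$, whose map $\KS$ is an isomorphism.

(ii) For $h\ge1$ we have $TU_h=\cF_h\oplus\cG_h$, with $\cG_h$ as in (\ref{seq}). Consequently, the differential of $U_h\to U_d$ has kernel $\cF_h$ for all $d>h$, and the differential of $\phi\circ\dots\circ\phi\colon U_h\to U_0$ is injective on $\cF_h$, at every point.

(iii) In suitable local parameters at $x$, the map $\rho_h\colon S_\mu\to U_h$ is $(u,v)\mapsto(u,v^{p^h})$, where $v=(v_1,\dots,v_{m^2})$. Its fiber through $x$ is $\mathfrak S_x[h]$.
\end{thm}

\begin{proof}
For a $\mu$-ordinary $A$ put $\cW=\cL\oplus\cU$. The slope decomposition of the fibers shows that
\[
\cC/\cP_0\simeq\cM,\qquad F\colon(\cW/\cL)^{(p)}\simeq\cC/\cP_0,\qquad\bH=\cL\oplus\cK .
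\]
The first relation shows that the notation $\cW'$ in Lemma \ref{isog} is consistent. The last gives $\cP'=\phi^*\cL\oplus\cP_0'$. We iterate Lemma \ref{descent}, and prove inductively:
\begin{enumerate}
\item[(A)] $\KS$ is an isomorphism;
\item[(B)] $\bKS$ maps $\cF$ isomorphically onto $\Hom(\cL,\cW/\cL)$.
\end{enumerate}
Note that (A) identifies $\cF$ with $\Hom(\cP/\cP_0,\cM)$, a sub-bundle of rank $m^2$, and makes $\II$ surjective.

On $S_\mu$, (A) is the Kodaira--Spencer isomorphism, and $\cF=TS^+$ by the definition of the latter. The polarization gives a perfect horizontal pairing of $\cH$ with $\bH$. Under it $\cL=\cP^\perp$, $\cU=\cC^\perp$, $\cW=\cP_0^\perp$, and $\bKS(\xi)$ is minus the transpose of $\KS(\xi)$. This gives (B).

Assume (A) and (B) for $A$. By Lemma \ref{KS}(i),(ii), the map $\KS'$ induces isomorphisms
\[
\cG\simeq\Hom(\cP'/\phi^*\cL,\cM'),\qquad TZ'/\cG\simeq\Hom(\phi^*\cL,\cM').
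\]
So (A) holds for $A'$. Since $\cP'=\phi^*\cL\oplus\cP'_0$, we get $TZ'=\cF'\oplus\cG$, whence $d\phi\colon\cF'\simeq\phi^*\cF$. Lemma \ref{KS}(iii) now gives (B) for $A'$. Together with (\ref{seq}) this proves (i) and (ii).

By (ii) there are $nm-m^2$ functions $u_i$ on $U_h$ which are part of a system of parameters $(u,v)$ at $x$. Then $k[[u,v^{p^h}]]\subset\widehat\cO_{U_h,\rho_h(x)}$. Both rings are normal, and $k[[u,v]]$ has degree $p^{hm^2}$ over each, so they are equal.

Over $\mathfrak S_x$ the $p$-divisible group of $A_h$ is the product of $\mathfrak G^{n-m}$ and the $h$th Frobenius twist of the universal deformation of $X^o$. This is a trivial deformation over $\mathfrak S_x[h]$. By (i), the completion of $U_h$ embeds in the deformation space of this $p$-divisible group. So $\mathfrak S_x[h]$ lies in the fiber of $\rho_h$. Both have length $p^{hm^2}$.
\end{proof}

We write $K_h$ for the function field of $U_h$, so that $K_h^p\subset K_{h+1}\subset K_h$. By (iii), the sheaf $\cD_h$ of $\cO_{U_h}$-linear endomorphisms of $\cO_{S_\mu}$ is generated, as an algebra over $\cO_{S_\mu}$, by the divided powers of order $<p^h$ of the $\partial/\partial v_i$. It is a foliation of height $h$ lifting $TS^+$, and $\cD_h\subset\cD_{h+1}$.

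\subsection{The integral subvarieties}

An irreducible closed subvariety $C\subset S_\mu$ of dimension $m^2$ is \emph{integral to height $h$} if its ideal is stable under $\cD_h$. As $\rho_h$ is finite flat, this means that $C=\rho_h^{-1}(\rho_h(C))$ as schemes. Since $\rho_h(C)$ is reduced, this equality can be checked on fibers. So it is equivalent to
\begin{equation}\label{crit}
\mathfrak S_x[h]\subset C\quad\text{for all }x\in C(k).
\end{equation}

Let $R$ be an order in a product of totally real fields, and $e\in R\otimes\Z_p$ an idempotent with $e(R\otimes\Z_p)=\Z_pe$. Let $\mathscr S_{R,e}$ classify points of $\mathscr S$ with an action of $R$ by self-adjoint $\cO_E$-linear endomorphisms, such that $eA[p^\infty]$ has signature $(m,m)$. This PEL moduli scheme is finite and unramified over $\mathscr S$. The group $(1-e)A[p^\infty]$ has signature $(n-m,0)$ and so is rigid. Hence $\mathscr S_{R,e}$ is smooth over $W$ of relative dimension $m^2$, and above $x\in S_\mu(k)$ the completion of its special fiber is $\mathfrak S_x$. We call $C$ \emph{special} if it is the image of an irreducible component of $\mathscr S_{R,e}\times_{\mathscr S}S_\mu$, for some $(R,e)$.

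Let $L$ be the factor of $R\otimes\Q$ to which $e$ belongs. The corresponding isogeny factor of $A$ has dimension $2m[L:\Q]$, so $L=\Q$ if $n<3m$. In signature $(2,1)$ the special curves are thus the modular and Shimura curves along which $\cA$ acquires an elliptic factor of type $\Sigma$, up to a prime-to-$p$ isogeny.

\begin{thm}\label{leaves}
(i) $C$ is integral to every height if and only if it is special.

(ii) For every $h$, through every point of $S_\mu$ there passes a subvariety which is integral to height $h$ but not to height $h+1$.
\end{thm}

\begin{proof}
(i) A special $C$ satisfies (\ref{crit}) for all $h$. Conversely, let $C$ be integral to every height, and let $x$ be a smooth point of $C$. By (\ref{crit}) and equality of dimensions, the completion of $C$ at $x$ is $\mathfrak S_x$. Let $K$ be the function field of a model of $C$ over a finite field, and let $e$ be the projector of $\cA_{\overline K}[p^\infty]$ onto its ordinary part. It is central and self-adjoint. It is defined over the perfect closure of $K$. It is also defined over the fraction field of $\widehat\cO_{C,x}$, which is separable over $K$. Hence it is defined over $K$.

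For an abelian variety $A$ over a field finitely generated over $\mathbb F_p$, de Jong \cite[Theorem 2.6]{dJ} proved that $\End(A)\otimes\Z_p=\End(A[p^\infty])$. So $e\in R\otimes\Z_p$, where $R$ is the ring of central self-adjoint elements of $\End(\cA_K)$. The action of $R$ extends over the smooth locus of $C$ \cite[I.2.7]{FC}. Thus $e(R\otimes\Z_p)$ acts faithfully, by self-adjoint endomorphisms, on the universal deformation of $X^o$.

Let $T\simeq\cO_p^m$ be the Tate module of $X^{et}$. In Serre--Tate coordinates, $\mathfrak S_x$ is the formal torus whose cocharacters are the hermitian forms on $T$. A self-adjoint endomorphism of $X^o$ is determined by its action on $T$. By \cite[Theorem 2.1]{Ka}, it lifts to $\mathfrak S_x$ only if this action is self-adjoint for every hermitian form. This forces it to lie in $\Z_p$. Therefore $e(R\otimes\Z_p)=\Z_pe$, and the smooth locus of $C$ lifts to $\mathscr S_{R,e}$. Comparing dimensions, $C$ is special.

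(ii) Take parameters $(u,v)$ as in Theorem \ref{ord}(iii) for $h+1$. Then $(u,v^{p^h})$ are parameters on $U_h$. The subvariety with local equations $u_1=v_1^{p^h}$ and $u_i=0$ for $i>1$ is smooth at $x$, and its ideal is $\cD_h$-stable. It does not contain $\mathfrak S_x[h+1]$.
\end{proof}

\section{The structure of the tower over the supersingular locus}

In this chapter and the next the signature is $(2,1)$, unless stated otherwise.

\subsection{The surfaces $Y_h$}

\begin{thm}\label{tower}
There are smooth surfaces $Y_h$ containing $U_h$ as a dense open set, with $Y_0=S$, and finite sets $Q_h\subset Y_h-U_h$, with $Q_0=S_{ssp}$, such that the following holds. Let $Y_h^\#$ be the blow-up of $Y_h$ at $Q_h$, with exceptional curves $E_y$ for $y\in Q_h$.

(i) $A_h$ extends to an abelian scheme over $Y_h$. The ideal $I(A_h)$ of the subscheme where $\cP=\cC$ is the product of an invertible ideal and the ideal of $Q_h$.

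(ii) $\cF_h$ extends to a sub-bundle of $TY_h^\#$, and $Y_{h+1}=Y_h^\#/\cF_h$.

(iii) $Q_{h+1}$ lies on the images of the $E_y$, $y\in Q_h$, and on no other component of $Y_{h+1}-U_{h+1}$. Each of these images carries $p^2-p$ points of $Q_{h+1}$ if $h=0$, and $p^2$ points if $h\ge1$.

(iv) The \emph{boundary} $Y^\#_h-U_h$ is a normal crossings divisor with smooth components. These are the transforms of the Fermat curves, which we say have \emph{age} $h$, and of the $E_y$ with $y\in Q_{h-j}$, which have age $j$. Each is either integral for $\cF_h$ or everywhere transversal to it. The table gives the alternative and the self-intersection number.
\[
\begin{array}{|c|c|c|c|}\hline
&\text{age }0&\text{odd age}&\text{even age}>0\\\hline
\text{Fermat}&\text{int.},\ -p(p+1)^2&\text{tr.},\ -(p+1)^2&\text{int.},\ -p(p+1)^2\\
E_y,\ y\in Q_0&\text{tr.},\ -1&\text{int.},\ -p^2&\text{tr.},\ -p\\
\text{other }E_y&\text{tr.},\ -1&\text{int.},\ -p(p+1)&\text{tr.},\ -(p+1)\\\hline
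\end{array}
\]
\end{thm}

Thus a tree of projective lines grows above every superspecial point. The set $Q_1$ corresponds to the stratum $\widetilde S_{ssp}[\Sigma]$ of \cite[Theorem 5.2]{dSG1}. We prove the theorem after two lemmas.

\subsection{Seven divisors}\label{seven}

In this section the signature may be $(n,1)$. Let $Z$ be a smooth model of $K_h$, containing $U_h$, over which $A=A_h$ extends. Let $I(A)$ and $J(A)$ be the ideals of the subschemes where $\cP=\cC$ and where $\cL=\cU$. Suppose that both are invertible. Then $\cP_0$ and $\cW$ extend from $U_h$ to sub-bundles over $Z$. Suppose also that $\cF$ is a sub-bundle. We name the divisors of the following maps of line bundles.
\[
\begin{array}{|c|l|}\hline
\da&\cP/\cP_0\to\cH/\cC,\ \text{ or equally }\ \cC/\cP_0\to\cM\\
\db&\cL\to\cW/\cU,\ \text{ or equally }\ \cU\to\cW/\cL\\
\dc&F\colon(\cW/\cL)^{(p)}\to\cC/\cP_0\\
\dd&V\colon\cW/\cU\to(\cP/\cP_0)^{(p)},\ \text{ or equally }\ \cW/\cU\to\bH/\cK\\
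\dr&\II\colon TZ/\cF\to\Hom(\cP_0,\cC/\cP_0)\quad\text{(only when $n=2$)}\\
\ds&\KS\colon\cF\to\Hom(\cP/\cP_0,\cM)\\
\dt&\bKS\colon\cF\to\Hom(\cL,\cW/\cL)\\\hline
\end{array}
\]
The ideals of $\da$ and $\db$ are $I(A)$ and $J(A)$. All seven divisors are effective, and by the proof of Theorem \ref{ord} they do not meet $U_h$. \emph{We identify a divisor on $Z'$ with its pull-back to $Z$.} This preserves effectivity and supports.

\begin{lem}\label{rec}
We have $J(A')=\phi^*I(A)$. Wherever $I(A')$ is invertible, or has been made so by a blow-up, let $\de'$ be the divisor of $\phi^*\cL\to\cP'/\cP_0'$. Then
\[
\db'=p\da,\qquad\da'+\dc'=p\db+\dc,\qquad\da'+\de'=p\db+p\dd,\qquad\dd'=p\de' .
\]
On a blow-up, the right hand sides of the first three equations stand for total transforms.
\end{lem}

\begin{proof}
The first assertion is Lemma \ref{isog}(ii). Since $g^*$ commutes with $F$ and $V$, we have isomorphisms
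\[
F\colon(\cW'/\cL')^{(p)}\simeq\phi^*\cU\subset\cC',\qquad V\colon\cW'/\cU'\simeq(\phi^*\cL)^{(p)}\subset\cP'^{(p)} .
\]
So $\dc'$ is the divisor of $\phi^*\cU\to\cC'/\cP'_0$, and $\dd'=p\de'$. Factoring $\phi^*\cU\to\cM'$ through $\cC'/\cP_0'$ and through $\phi^*(\cW/\cL)$ gives $\da'+\dc'=p\db+\dc$. Factoring $\phi^*\cL\to\cH'/\cC'=\phi^*(\bH/\cK)$ through $\cP'/\cP_0'$ and through $\phi^*(\cW/\cU)$ gives $\da'+\de'=p\db+p\dd$.
\end{proof}

\subsection{Blowing up a point}

\begin{lem}\label{blow}
Let $A=A_h$ extend over a smooth surface $Y\supset U_h$. Let $y\in Y$ be a point at which $\cP=\cC$ and $\KS$ is an isomorphism. Then near $y$ the ideal $I(A)$ is the maximal ideal. On the blow-up at $y$, the line $\cP_0$ identifies $E_y$ with $\mathbb P(\cP_y)$, and along $E_y$ the sheaf $\cF$ is a sub-bundle transversal to $E_y$. The multiplicities of $\dr$ and $\ds$ along $E_y$ are $0$. So is that of $\dt$, if $\bKS$ does not vanish at $y$.
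\end{lem}

\begin{proof}
Since $\cC$ is horizontal, the derivative of $\cP\to\cH/\cC$ at $y$ is $\KS$. The two entries of this map are therefore local parameters. This gives the assertions on $I(A)$ and on $\cP_0$. Along $E_y$ the abelian scheme is constant, so the restriction of $\II$ to $TE_y$ is the differential of $E_y\simeq\mathbb P(\cP_y)$. Hence $\II$ is surjective there, with kernel complementary to $TE_y$. The fiber of $\cF$ at a point of $E_y=\mathbb P(T_yY)$ thus maps isomorphically onto the corresponding line in $T_yY$. This gives the assertions on $\ds$ and $\dt$.
\end{proof}

\subsection{Proof of Theorem \ref{tower}}

The idea is that along the boundary, outside $Q_{h+1}$, the new foliation $\cF_{h+1}$ coincides with $\cG_{h+1}$, and so cannot be singular. The contact between the two is controlled by the divisor
\[
\dg=p\db+p\dd-2\dc-p\dt .
\]
On $Z=Y_h^\#$, call the curves $E_y$ with $y\in Q_h$ \emph{new}, and the other boundary components \emph{old}. We prove the theorem by induction, together with the following statements.
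\begin{enumerate}
\item[(H1)] $I(A)$ and $J(A)$ are invertible. Of two boundary components which meet, one is integral and the other transversal.
\item[(H2)] Along every boundary component the multiplicities satisfy
\[
\dg>0,\qquad\dg\ge p\db,\qquad\dg\ge\dt\ge\ds,\qquad p\dt\ge\dr .
\]
Along an old component, $p\dd>\dc$.
\item[(H3)] Along a new component, $(\da,\db,\dc,\dd,\dr,\ds,\dt)=(1,1,0,0,0,0,0)$, and $\cP_0$ identifies $E_y$ with $\mathbb P(\cP_y)$. The curve $E_y$ meets the old components in $p+1$ points if $h=0$, and in one point otherwise. These points lie on $\dc$.
\end{enumerate}
The self-intersection numbers are computed at the end.

\subsubsection{The case $h=0$}\label{base}

The polarization gives $I(\cA)=J(\cA)$, and Lemma \ref{blow} applies at every superspecial point. So $\da=\db=\sum E_y$. The adjointness of $F$ and $V$ gives $\dc=\dd$. The Hasse invariant is the composite
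\[
\cL\to\cW/\cU\to(\cP/\cP_0)^{(p)}\to\cL^{(p^2)},
\]
with divisor $\db+\dd+p\da$. By \S\ref{shimura}, $\dd$ is therefore the strict transform of $S_{ss}$. It is integral, since $\dc$ is the divisor of the map $\phi^*(\cW/\cL)\to\cM'$, which is defined on $Z'$. Away from the $E_y$, both $\KS$ and $\cC/\cP_0\to\cM$ are isomorphisms, so $\cF$ is a sub-bundle and $\dr=\ds=\dt=0$. The multiplicities along a Fermat curve are thus $(0,0,1,1,0,0,0)$, and $\dg=p-2>0$ there. Along $E_y$ we have $\dg=p$. This proves (H1)--(H3) for $h=0$.

Assume the statements for $Z=Y_h^\#$. Let $Y_{h+1}=Z'$, a smooth surface, and $A_{h+1}=A'$. By \S\ref{fol} and (H1), the complement of $U_{h+1}$ in $Z'$ has smooth components and normal crossings.

\subsubsection{The ideal $I(A')$}

In the rank three bundle $\bH^{(p)}$ over $Z$ lie the three planes $\cP'$, $\cW^{(p)}$ and $\cC'$. The first two coincide exactly on $\dc$, and the last two exactly on $p\dd$. If $\gamma$ and $\delta$ are local equations for $\dc$ and $p\dd$, it follows that
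\[
\rho^*I(A')\subset(\gamma,\delta),\qquad\gamma\in\rho^*I(A')+(\delta).
\]
At a point $z$ of an old component we have $\delta\in\mathfrak m_z\gamma$, by (H2) and (H3). Hence $\rho^*I(A')=(\gamma)$ near $z$.

Consider next a new component $E_y$. As $\da$ and $\db$ contain it, the Dieudonn\'e module at $y$ satisfies $FM=VM$. So $\tau=FV^{-1}$ induces a $p^2$-linear automorphism of the plane $\cP_y=VM_1/pM_0$. By (\ref{lattices}), $\cP'=\cC'$ at a point of $E_y$ if and only if the line $\cP_0$ is $\tau$-stable. There are $p^2+1$ such points. They include the points on old components, because these lie on $\dc$. Let $Q_{h+1}$ be the image of the remaining ones. This gives (iii).

Outside $Q_{h+1}$, then, $\rho^*I(A')$ is the ideal of $\dc$. By faithful flatness $I(A')$ is invertible there, and Lemma \ref{rec} gives
\begin{equation}\label{rec1}
\da'=\dc,\qquad\db'=p\da,\qquad\dc'=p\db,\qquad\de'=\dg+p\dt+\dc,\qquad\dd'=p\de'.
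\end{equation}

\subsubsection{The foliation outside $Q_{h+1}$}

Let $z'\notin Q_{h+1}$ be a boundary point of $Z'$. Trivialize $\cM'$ near $z'$ and view $\KS'$ as a map $\cP'\to\Omega_{Z'}$. Let $\ell,\ell_1$ be a basis of $\cP'$ such that $\ell$ generates $\phi^*\cL$, and let $\eta$ generate $\cG^\perp\subset\Omega_{Z'}$. By Lemma \ref{KS}(i),(ii),
\[
\KS'(\ell)=f\eta,\qquad\operatorname{div}f=p\dt+\dc,\qquad\operatorname{div}\bigl(\eta\wedge\KS'(\ell_1)\bigr)=\dr .
\]
By (\ref{rec1}) we have $\de'=\dg+\operatorname{div}f$, and by (H2) the divisor $\dg$ is effective and passes through $z'$. So $\cP_0'$ is generated by $\ell+fw\ell_1$, where $w$ is a regular function with divisor $\dg$. Now
\[
\KS'(\ell+fw\ell_1)=f\omega,\qquad\omega=\eta+w\,\KS'(\ell_1).
\]
The form $\omega$ agrees with $\eta$ along the boundary, so it does not vanish at $z'$. The sheaf $\cF'$ is its annihilator. Hence $\cF'$ is a sub-bundle near $z'$, and equals $\cG$ along the boundary.

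The same formulae give the three remaining divisors. First, $\dr'+\da'=\operatorname{div}f$. Next, $\ds'$ is the divisor of $\omega\wedge\KS'(\ell_1)$. Finally, $d\phi\colon\cF'\to\phi^*\cF$ has the divisor of $\eta\wedge\omega$, namely $\dg+\dr$, and Lemma \ref{KS}(iii) applies. We obtain
\begin{equation}\label{rec2}
\dr'=p\dt,\qquad\ds'=\dr,\qquad\dt'=p\ds+\dg+\dr .
\end{equation}

\subsubsection{The inequalities}

Fix a boundary component of $Z'$. The inequalities in (H2) are homogeneous, so they may be checked after pull-back to $Z$. By (\ref{rec1}), (\ref{rec2}), (H2) and $p\ge3$,
\begin{align*}
\dg'&=p^2\da+p^2(\dg+p\dt+\dc)-2p\db-p(p\ds+\dg+\dr)\\
&\ge(p^2-p-2)\dg+p^2\da+(p^3-2p^2)\dt\ \ge\ \dg+p^2\da+p^2\dt .
\end{align*}
Thus $\dg'>0$ and $\dg'\ge p\db'$. Also
\[
\ds'=\dr\le\dt'\le\dg+2p\dt\le\dg',\qquad p\dt'\ge p\dg\ge p\dt=\dr' .
\]
Lastly $p\dd'-\dc'=(\dg'-p\db')+\dc'+p\dt'$ is positive, because $\dt'\ge\dg>0$. This is (H2) for the old components of $Y^\#_{h+1}$.

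\subsubsection{The points of $Q_{h+1}$}

Let $z'=\rho(z)\in Q_{h+1}$. The only boundary component through $z$ is a new one, $E_y$. Near $z$ we therefore have $\da=\db=E_y$, and the other five divisors vanish. By Lemma \ref{KS}, $\KS'$ is an isomorphism at $z'$ and $\bKS{}'$ is non-zero there. So Lemma \ref{blow} applies, and completes the proof of (i) and (ii).

The smooth curve $D=\rho(E_y)$ pulls back to $pE_y$. Near $E_{z'}$, Lemma \ref{rec} therefore shows that $\db'$, $\da'+\dc'$ and $\da'+\de'$ all equal the total transform of $D$, while $\da'=E_{z'}$. Hence $\dc'$ and $\de'$ equal the strict transform of $D$. This proves (H3), and with it (H2) for the new components.

By \S\ref{fol} and the equality $\cF'=\cG$ along the boundary, integral components of $Z$ become transversal and transversal ones become integral. Only images of transversal components meet $Q_{h+1}$, and the new curves $E_{z'}$ are transversal. This proves (H1) and the alternatives in the table.

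\subsubsection{Self-intersections}

By \S\ref{fol}, passing from $Z$ to $Z'$ divides the self-intersection of an integral curve by $p$, and multiplies that of a transversal curve by $p$. With (iii) this gives the last two rows of the table. On a Fermat curve $C\subset Y_0^\#$ we have $TC=\cF|_C=\cL^{-p-1}(\da)|_C$. Its genus is $p(p-1)/2$ and $\da\cdot C=p^3+1$, so $\deg\cL|_C=p^2-1$. The divisor of the Hasse invariant then gives $C^2=(p^2-1)^2-(p+1)(p^3+1)=-p(p+1)^2$. \qed

\begin{cor}
The ramification index of a Fermat curve in $K_0/K_h$ is $p^{\lfloor h/2\rfloor}$. For $h\ge2$, the local form of Theorem \ref{ord}(iii) holds on no open subset of $S^\#$ larger than $S_\mu$.
\end{cor}

\begin{proof}
The index is multiplied by $p$ exactly at the steps where the curve is transversal. Since $\cF_1=\cG_1$ along the boundary, the differential of $S^\#\dashrightarrow Y_h$ vanishes at a general point of every boundary component.
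\end{proof}

In particular the supersingular curves, which are integral for $TS^+$, cease to be integral at height $2$. So the special curves are the only curves on the whole of $S$ that are integral to every height.

\section{The global structure of the horizontal components}

\subsection{The surfaces $Y_{i,j}$}

For $0\le i\le j$ let $Y_{i,j}$ be the normalization of $Y_j$ in $K_i$. Thus $Y_{i,i}=Y_i$ and $Y_{i,i+1}=Y_i^\#$, and the maps $Y_{0,j}\to Y_{i,j}\to Y_j$ are finite homeomorphisms.

\begin{prop}\label{Yij}
For $r\ge i$, $Y_{i,r+1}$ is the blow-up of $Y_{i,r}$ along the pull-back of $I(A_r)$. The singular points of $Y_{i,j}$ are in bijection with $\coprod_{i<r<j}Q_r$. The completed local ring at a point indexed by $Q_r$ is $k[[\zeta,w,t]]/(\zeta w-t^{p^{r-i}})$.
\end{prop}

\begin{proof}
Put $q=p^{r-i}$. We show inductively that above $y\in Q_r$ the surface $Y_{i,r}$ is smooth, with parameters $(\zeta,t)$ such that $(\zeta,t^q)$ are parameters on $Y_r$, and that for $r>i$ the boundary is $t=0$. For $r=i$ there is nothing to prove.

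Let $B$ be the blow-up in the statement. By Theorem \ref{tower}(i) it is obtained by blowing up the ideals $(\zeta,t^q)$. One chart is smooth, with coordinates $(\zeta/t^q,t)$. The other is $\zeta w=t^q$. So $B$ is normal. It is finite over $Y_r^\#$, hence over $Y_{r+1}$, and so equals $Y_{i,r+1}$.

By Theorem \ref{tower}(iii), a point above $Q_{r+1}$ lies in the first chart. (If $r=i$, we choose the parameters to make it so.) As $\cF_r$ is transversal to $E_y$, some function $\zeta_1$ on $Y_{r+1}$ restricts to a parameter on $E_y$ at this point. Then $(\zeta_1,t)$, $(\zeta_1,t^q)$ and $(\zeta_1,t^{pq})$ are parameters on $B$, $Y_r^\#$ and $Y_{r+1}$. This completes the induction.
\end{proof}

\subsection{The components}

Let $B$ be $\mu$-ordinary over an algebraically closed field. A finite $p$-primary $\cO_E$-subgroup of $B$ whose rank is a square has the form
\[
X^{\rm mult}[p^x]\times\mathfrak G[p^y]\times X^{et}[p^z].
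\]
We call $(x,y,z)$ its \emph{type}, and write $B\langle x,y,z\rangle$ for the quotient. Using quasi-isogenies, the notation extends to all integers $x,y,z$. For $a+b+c=h$, the \emph{standard chain of type $(a,b,c)$} is the chain whose members have types
\begin{equation}\label{std}
(x,0,0),\ 0\le x\le a;\qquad(a,y,0),\ 1\le y\le b;\qquad(a,b,z),\ 1\le z\le c .
\end{equation}
Let $X_{a,b,c}\subset\mathscr H_h\otimes k$ be the reduced closure of the set of these chains over $S_\mu$. For $b\le a$ put
\[
\alpha=2\max(c-b,0),\quad\beta=\max(c-a,0),\quad i=\alpha-\beta,\quad j=a+\max(c-2b,0).
\]
Then $0\le i\le j$. Let $\epsilon=1$ if $b>0$, and let $\epsilon'=1$ if $b<a$ and $c>0$. Otherwise these exponents are $0$.

\begin{thm}\label{components}
(i) The horizontal part of $S_0(p^h)$ is the union of the $X_{a,b,c}$ with $b\le a$. Each has one irreducible component over each component of $S$.

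(ii) The normalization of $X_{a,b,c}$ is $Y_{i,j}$. The map $\nu\colon Y_{i,j}\to X_{a,b,c}$ is bijective, and is an isomorphism over $S_\mu$. The composite $Y_{0,j}\to Y_{i,j}\to X_{a,b,c}\to S$ is the blow-down to $S$, followed by the Frobenius map $A\mapsto A^{(p^\alpha)}$. In particular, $\pi$ has degree $p^{\alpha+\beta}$ on $X_{a,b,c}$.

(iii) The multiplicity of $X_{a,b,c}$ in $S_0(p^h)$ is
\[
p^{2b+3c-\alpha-\beta}(1-p^{-2})^{\epsilon}(1-p^{-1})^{\epsilon'} .
\]

(iv) The multiplicative component $X_{h,0,0}$ is isomorphic to $Y_{0,h}$. The \'etale component $X_{0,0,h}$ has normalization $Y_h$, and is normal if and only if $h\le2$.
\end{thm}

For $h=1$ we recover $S^\#$ and its quotient by $TS^+$. For $h=2$ we get the following table.
\[
\begin{array}{|c|c|c|c|c|}\hline
(a,b,c)&(2,0,0)&(1,1,0)&(1,0,1)&(0,0,2)\\\hline
\text{normalization}&Y_{0,2}&S^\#&Y_2&Y_2\\
\text{degree over }S&1&1&p^2&p^6\\
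\text{multiplicity}&1&p^2-1&p-1&1\\\hline
\end{array}
\]

\subsection{Proof of Theorem \ref{components}}

\subsubsection{The multiplicative chain}\label{mult}

Over $Y_{0,j}$ we have isogenies $\cA\to A_1\to\dots\to A_j$, hence a proper morphism $Y_{0,j}\to\mathscr H_j$. By Proposition \ref{Yij}, the line $\cP_0$ embeds $Y_{0,r+1}$ in the projective bundle of $\cP(A_r)$ over $Y_{0,r}$. This line is recovered from $G=\ker(A_r\to A_{r+1})$ as the kernel of $\omega_{A_r}\to\omega_G$. By induction our morphism is a monomorphism, and so a closed immersion. This proves the first assertion of (iv).

\subsubsection{Construction of $\nu$}\label{nu}

The kernels of $p$ and of $\Fr^2$ have types $(1,1,1)$ and $(2,1,0)$. Over $\overline K_0$ we have $\cA\langle r,0,0\rangle=A_r$, and by duality $\cA\langle0,0,-r\rangle=A_r^t$. Put
\[
d=x-2y+z,\qquad s=2\min(x-y,y-z),\qquad\text{so that }s+|d|=x-z .
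\]
Then $(x,y,z)$ is the sum of a multiple of $(1,1,1)$, of $\frac s2(2,1,0)$, and of $(d,0,0)$ or $(0,0,d)$ according as $d\ge0$ or $d\le0$. Hence, with $B=\cA^{(p^\alpha)}$,
\begin{equation}\label{members}
B\langle x,y,z\rangle\simeq A_d^{(p^{\alpha+s})}\ \ (d\ge0),\qquad B\langle x,y,z\rangle\simeq(A^t_{-d})^{(p^{\alpha+s})}\ \ (d\le0).
\end{equation}
For the types in (\ref{std}) we have $|d|\le j$, $s\ge-\alpha$ and $x-z\ge-\beta$, because $b\le a$. Moreover $d$ takes every value from $0$ to $j$.

The inclusions $K_r^p\subset K_{r+1}\subset K_r$ give $K_r^{p^e}\subset K_{r+e}$ for $e\ge0$. Since $|d|+\alpha+s\ge i$, we get $K_{|d|}^{p^{\alpha+s}}\subset K_i$. The morphism
\[
Y_{0,j}\to Y_{0,|d|}\to Y_{|d|}\xrightarrow{\Phi^{\alpha+s}}Y_{|d|}
\]
therefore factors through the normal surface $Y_{i,j}$. So all the abelian varieties (\ref{members}) in our chain extend to abelian schemes over $Y_{i,j}$. Likewise $B$, with its PEL structure, defines a proper morphism $Y_{i,j}\to S$; note that $\alpha$ is even. The isogenies in the chain are canonical, so they are defined over the perfect closure of $K_i$, and hence over $K_i$ by rigidity. They extend over $Y_{i,j}$ by \cite[I.2.7]{FC}. Their kernels define a proper morphism $\nu\colon Y_{i,j}\to\mathscr H_h$ with image $X_{a,b,c}$.

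At a $k$-point, the chain determines through (\ref{members}) the isogenies $\cA\to A_d$ for all $0\le d\le j$. By \S\ref{mult}, $\nu$ is injective on points, and so is finite.

Let $\xi$ be a tangent vector to $U_i$ killed by $d\nu$. It maps to $0$ in $TS$, and it deforms $B/H_h$ trivially. If $c\le b$, then $U_i\to S_\mu$ is the identity, so $\xi=0$. If $c>b$, then $B/H_h$ is the pull-back of $A_d$ under $U_i\to U_d$, where $d=a-2b+c\ge i$. By Theorem \ref{ord}(i), $\xi$ maps to $0$ in $TU_d$. When $c\ge a$ we have $d=i$, so $\xi=0$. When $c<a$ we have $d>i=\alpha$, so $\xi\in\cF_i$. In this case $U_i\to S$ is $\phi\circ\dots\circ\phi$, up to an automorphism of the constants, and Theorem \ref{ord}(ii) again gives $\xi=0$.

Thus $\nu$ is a closed immersion over $S_\mu$. As $[K_i:K_0^{p^\alpha}]=p^{2\alpha-i}=p^{\alpha+\beta}$, part (ii) follows.

\subsubsection{Which chains lift, and how often}

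Over the local ring of $\mathscr S$ at a generic point of $S$, the scheme $\mathscr S_0(p^h)$ is finite flat. Extend scalars to a complete valuation ring with algebraically closed fraction field. The length of the special fiber at a given chain is then the number of generic points which specialize to it. A chain in the special fiber is determined by the types of its members. So this length equals the multiplicity of the corresponding component times its degree over $S$.

The Tate module of $\cA$ has a basis $e_0,e_1,e_2$ in which the hermitian form is $\lambda_0\bar\lambda_2+\lambda_1\bar\lambda_1+\lambda_2\bar\lambda_0$, the multiplicative part is spanned by $e_0$, and the connected part by $e_0,e_1$. A generic point is an isotropic line $(\lambda_0:\lambda_1:\lambda_2)$ modulo $p^h$. The type of the specialization of $H_r$ is read off from the intersections of $H_r$ with the multiplicative and connected parts.

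The lines with $\lambda_2$ a unit number $p^{3h}$, and they give the standard chain of type $(0,0,h)$. Every other line is
\[
(1:\lambda:-\tfrac12\lambda\bar\lambda+\theta t),\qquad\lambda\in p\cO_p/p^h,\quad t\in p\Z_p/p^h,
\]
where $\theta=-\bar\theta$ is a fixed unit. It gives the standard chain with
\[
a=\min(\operatorname{ord}\lambda,\operatorname{ord}t,h)\ge1,\qquad a+b=\min(2\operatorname{ord}\lambda,\operatorname{ord}t,h).
\]
In particular $b\le a$. For given $(a,b,c)$ the conditions are $\operatorname{ord}\lambda\ge a$, with equality if $\epsilon=1$, and $\operatorname{ord}t\ge a+b$, with equality if $\epsilon'=1$. They have $p^{2(b+c)}(1-p^{-2})^\epsilon\cdot p^c(1-p^{-1})^{\epsilon'}$ solutions. This proves (i) and (iii).

\subsubsection{Normality of the \'etale component}

For $(a,b,c)=(0,0,h)$ we have $B/H_r=A_r^{(p^{2h-2r})}$. For $r<h$ this is pulled back by a morphism which factors through the Frobenius of $Y_h$, because $K_r^{p^{2h-2r-1}}\subset K_h$. By rigidity of isogenies, the kernel of $d\nu$ is therefore the common kernel of the maps $\KS$ and $\bKS$ of $A_h$.

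Apply Lemma \ref{KS} with $Z=Y^\#_{h-1}$. The common kernel is zero outside $\dr+\ds$, and it contains $\cG$ at the points of $\dr$. By (\ref{rec2}), $\dr$ and $\ds$ contain no component of age $0$ or $1$, while $\dr$ contains every component of age $\ge2$. So $\nu$ is a closed immersion if and only if $h\le2$. \qed

\section{Higher signatures}

\begin{thm}
(i) In any signature, the reduced locus in $\pi^{-1}(S_\mu)\subset S_0(p^h)$ where $H_h$ is \'etale is isomorphic to $U_h$.

(ii) In signature $(n,1)$ with $n\ge5$, the normalization of the closure of this locus in $S_0(p^3)$ is singular.
\end{thm}

\begin{proof}
(i) The \'etale chain lifts to characteristic $0$, since the Tate module has an isotropic complement to its connected part. Over $U_h$, the construction of $\nu$ in \S\ref{nu} for $(0,0,h)$ applies without change. It is injective on points because $U_h\to S_\mu$ is, and unramified by Theorem \ref{ord}(i).

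(ii) Let $Z_0\subset S$ be the non-supersingular locus. If $\cP=\cC$ at a point, then $FM_1=VM_1$ and the abelian variety is supersingular. So over $Z_0$ we have $\da=\db=0$ at every stage, and no blow-up is needed. Put $Z_{h+1}=Z_h/\cF_h$. We shall see that $Z_1$ and $Z_2$ are smooth, so that $A_h$ descends to $Z_h$ for $h\le3$. As in \S\ref{nu}, $Z_3$ is then an open subset of the normalization in question. By \S\ref{fol} it remains to show that $\cF_2$ is not a sub-bundle.

\emph{The first step.} As in \S\ref{base}, on $Z_0$ the map $\II$ is surjective, $\ds=\dt=0$, and $\dc=\dd$ is the divisor $D$ of the Hasse invariant. Work near a point $x\in D$, and let $f$ be an equation for $\dc$ coming from $Z_1$. It expresses that the horizontal line $F(\cW^{(p)})$ lies in $\cP_0$. Since $\II$ is surjective, $df\ne0$. So $f$ is prime in the local ring of $Z_1$.

\emph{The second step.} On $Z_1$, Lemmas \ref{KS} and \ref{rec} give
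\[
\KS'(\ell)=f\eta,\qquad\KS'\colon\cP'/\ell\simeq\Omega_{Z_1}/\eta,\qquad\de'=pD,
\]
for suitable generators $\ell$ of $\phi^*\cL$ and $\eta$ of $\cG^\perp$. Choose a basis $\ell,\ell_0,e_1,\dots,e_{n-2}$ of $\cP'$ such that $e_0=\ell+f^p\ell_0$ and $e_1,\dots,e_{n-2}$ form a basis of $\cP'_0$. Put
\[
\omega_0=\eta+f^{p-1}\KS'(\ell_0),\qquad\omega_i=\KS'(e_i)\quad(i\ge1),
\]
so that $\KS'(e_0)=f\omega_0$. The $\omega_i$ are independent at $x$, and therefore form a basis of $\cF_1^\perp$. Hence $Z_2$ is smooth. The same lemmas give $\dt'=(p-1)D$, $\dc'=D$ and $\dd'=p^2D$.

\emph{The third step.} Objects attached to $A_2$ carry a double prime, and are pulled back to $Z_1$. Let $\ell''$ and $\eta''$ be the analogues of $\ell$ and $\eta$. Lift the $e_i$ to $\tilde e_i\in\cP''$ and the $\omega_i$ to $\tilde\omega_i\in\rho^*\Omega_{Z_2}$. By Lemma \ref{KS}, after scaling $\eta''$,
\[
\KS''(\ell'')=f^{p^2-p+1}\eta'',\qquad\KS''(\tilde e_0)\equiv f\tilde\omega_0,\quad\KS''(\tilde e_i)\equiv\tilde\omega_i\ \ (i\ge1)\pmod{\eta''}.
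\]
Let $\lambda$ be a surjective functional on $\cP''$ with kernel $\cP_0''$. By Lemma \ref{rec}, $f^{p^3}$ divides $\lambda(\ell'')$. A local section $\xi$ of $\cF_2$ satisfies $\KS''(\xi)=u\lambda$ for a regular function $u$. Evaluating on $\ell''$ shows that $f^2$ divides $\eta''(\xi)$. Hence
\[
f\tilde\omega_0(\xi)\equiv u\lambda(\tilde e_0),\qquad\tilde\omega_i(\xi)\equiv u\lambda(\tilde e_i)\ \ (i\ge1)\pmod{f^2}.
\]
Suppose that $\lambda(\tilde e_0)$ vanishes at $x$ but is not divisible by $f$. Then $f$ divides $u$, and all the $\tilde\omega_i(\xi)$ vanish at $x$. So every section of $\cF_2$ vanishes at $x$, and $\cF_2$ is not a sub-bundle.

\emph{The choice of $x$.} At a point of $D$ let $L_h$ be the $\Sigma$-part of the Dieudonn\'e module of $A_h$, and let $\tau=FV^{-1}$. By (\ref{lattices}), $L_{h+1}$ has colength one in both $L_h$ and $\tau L_h$, so $L_{h+1}=L_h\cap\tau L_h$. The vector $e_0=\ell$ spans $pL_0/pL_1$, so $\ell''$ and $\tilde e_0$ span $pL_0/pL_2$. Since $\cC''=L_3/pL_2$, the function $\lambda(\tilde e_0)$ vanishes at this point if and only if $pL_0\subset L_3$.

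B\"ultel and Wedhorn \cite[\S\S3--5]{BW} show that $Z_0$ is the union of non-empty strata of pure codimension $r-1$, for $1\le r\le(n+1)/2$. On the $r$th stratum the Dieudonn\'e module is the sum of their braid $B(2r)$ and a superspecial module. From the defining equations of the braid,
\[
L_0=L^+\oplus L^0\oplus L^-,\qquad pL^+=\tau^rL^+\subset\tau L^+\subset L^+,\quad\tau L^0=L^0,\quad\tau L^-\supset L^-,
\]
with $L^+\neq0$. Thus $L_3=\tau^3L^+\oplus L^0\oplus L^-$, which contains $pL_0$ if and only if $r\ge3$. The stratum $r=2$ is dense in $D$. For $n\ge5$ the stratum $r=3$ is non-empty, and any of its points will serve as $x$.
\end{proof}

\end{document}
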